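\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\px}{\partial_x}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the optimal decay rates to the contact wave\\ for 1-D compressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Wang and Xu proved that a small perturbation of a weak viscous contact wave decays in $L^\infty$ like $(1+t)^{-1/2}$, and like $(1+t)^{-3/4}\ln^{1/2}(2+t)$ if it has zero mass. We give a short proof of both theorems. The principal part of the integrated system commutes exactly with a sequence of derivatives in which $\partial_x$ alternates with $\Theta^{-1}\partial_x$, where $\Theta$ is the profile. The energy estimate for a constant state therefore applies at every order, and the first theorem follows from one differential inequality. One further multiplier gives the second. The proof needs no diagonalization, no characteristic weights and no Poincar\'e-type inequality for the heat kernel. It also gives the rates without any assumption on the second derivative of the initial specific volume, and with constants linear in the wave strength.
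\end{abstract}

\section{Introduction}

In Lagrangian coordinates, a viscous heat-conducting polytropic gas on the line obeys
\begin{equation}\label{NS}
\begin{cases}
v_t-u_x=0,\\
u_t+p_x=\mu\big(\frac{u_x}{v}\big)_x,\\
\big(e+\frac{u^2}{2}\big)_t+(pu)_x=\big(\kappa\frac{\theta_x}{v}+\mu\frac{uu_x}{v}\big)_x,
\end{cases}
\qquad p=\frac{R\theta}{v},\quad e=\frac{R\theta}{\gamma-1}.
\end{equation}
The unknowns are the specific volume $v>0$, the velocity $u$ and the temperature $\theta>0$. The numbers $\mu,\kappa,R>0$ and $\gamma>1$ are fixed. For the Euler system, where $\mu=\kappa=0$, two states $(v_\pm,0,\theta_\pm)$ with the same pressure $p_+$ are joined by a stationary contact discontinuity. Heat conduction spreads this jump into a layer of width $\sqrt{1+t}$, the viscous contact wave.

For artificial viscosity, pointwise decay towards contact waves was obtained by Liu and Xin \cite{LX} and by Xin and Zeng \cite{XZ}. For \eqref{NS}, Huang, Matsumura and Xin \cite{HMX} proved stability under perturbations of zero mass, and Huang, Xin and Yang \cite{HXY} removed that restriction. Both papers give the rate $(1+t)^{-1/4}$ in $L^\infty$. Huang, Li and Matsumura \cite{HLM} treated composite waves by means of an inequality for the heat kernel. The conjectured rate $(1+t)^{-1/2}$, and the rate $(1+t)^{-3/4}\ln^{1/2}(2+t)$ for zero mass, are due to Liu, Wang and Xu \cite{LWX}. These are the two theorems reproved here.

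The difficulty is that $\px$ does not commute with the linearized flux. The commutator has size $(1+t)^{-1/2}$, whereas a time-weighted energy estimate tolerates only $(1+t)^{-1}$. In \cite{LWX} the system is diagonalized, and the commutator is absorbed at each order by weighting the acoustic components with large powers of the monotone profile. The zero mass case takes a second bootstrap and a Poincar\'e-type estimate based on \cite{HLM}. Duan, Huang, Li and Xu \cite{DHLX1} extend this scheme to planar waves in Eulerian coordinates, and Huang, Li, Wu and Xu \cite{HLWX} reach higher derivatives with a characteristic Gaussian weight matrix. Li and Liu \cite{LL} obtain the rate $(1+t)^{-1/2}$ for large integrable perturbations of higher regularity, using normal forms, parabolic kernel bounds and a doubling argument. The idea closest to ours is in the work of Duan, Huang, Li and Xu \cite{DHLX2} on the Landau equation. They change unknowns at the level of the derivatives, so that the differentiated system regains the structural conditions of \cite{LX} and slowly decaying terms cancel.

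We show that for \eqref{NS} the spatial commutator can be removed altogether, at every order and for the viscous terms as well. The principal part of the integrated system can be written with only the two operators $\px$ and $\Theta^{-1}\px$. Up to sign, these are adjoint to each other between $L^2(\Theta\,dx)$ and $L^2(dx)$. Applying them alternately produces a hierarchy with \emph{constant} matrices (Lemma~\ref{comm}). This is an instance of the classical identity $T(T^*T)=(TT^*)T$, see \cite{D}. The linear estimate then sees the profile only through $\Theta_t$, which has the admissible size $(1+t)^{-1}$, and one product estimate covers all other terms. For zero mass we start from the bounds already proved. Each critical term turns out to contain an acoustic unknown, so a single multiplier at the lowest order suffices.

The other ingredients are known. Anti-derivatives go back to \cite{G,MN} and diffusion waves to \cite{L}, and the ansatz is that of \cite{HXY}. Our lowest energy is essentially that of \cite{HMX}, and the cross term that recovers the dissipation of $v$ is Kanel's \cite{K}. The multiplier of Section~4 expresses the transversality exploited in \cite{G}. It is a multiplier from \cite{HLM,LWX}, with a Gaussian in place of its square. The only results quoted without proof are the existence of the profile and local solvability.

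We now describe the wave. Replacing $(x,u,\theta,\mu,\kappa)$ by $(x/\sqrt{p_+},\,u/\sqrt{p_+},\,R\theta/p_+,\,\mu/p_+,\,\kappa/(Rp_+))$, we may assume $R=p_+=1$, so that $v_\pm=\theta_\pm$. Put
\[
\tau=1+t,\qquad \delta=|\theta_+-\theta_-|,\qquad \sigma=\gamma-1,\qquad \nu=\sigma\kappa,\qquad a=\nu/\gamma .
\]
By \cite{DP}, the equation $\Theta_t=a(\Theta_x/\Theta)_x$ has a unique self-similar solution $\Theta(\xi)$, $\xi=x/\sqrt\tau$, with $\Theta(\pm\infty)=\theta_\pm$. The contact wave is
\begin{equation}\label{wave}
\bar v=\Theta,\qquad \bar u=a\Theta_x/\Theta,\qquad \bar\theta=\Theta-\tfrac\sigma2\bar u^2 ,
\end{equation}
and $\Theta_t=\bar u_x$. The profile equation gives $(\ln\Theta)'(\xi)=(\ln\Theta)'(0)\exp\big(-\frac1{2a}\int_0^\xi r\Theta(r)\,dr\big)$. Hence there is $c_0>0$ such that, for small $\delta$ and with $\omega=\tau^{-1/2}e^{-c_0x^2/\tau}$,
\begin{equation}\label{prof}
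|\px^j\Theta_x|+|\px^j\bar u|\le C_j\delta\tau^{-j/2}\omega\quad(j\ge0),\qquad
|\Theta-\theta_\pm|\le C\delta\tau^{1/2}\omega\quad(\pm x\ge0).
\end{equation}

Section~2 contains the ansatz and the two theorems. They are proved in Sections~3 and~4.

\medskip
\textbf{Notations.} We write $\|\cdot\|$ for the norm of $L^2(\R)$ and $\int$ for $\int_\R dx$. The constants $C,c>0$ do not depend on $t$, on $\delta$ or on the initial data, and $X\simeq Y$ means $cY\le X\le CY$. The components of a vector $f\in\R^3$ are $f^v,f^u,f^w$. We use the scaled norm $[h]=\|h\|+\tau^{1/2}\|h_x\|$. Since $\|h\|_{L^\infty}^2\le\|h\|\|h_x\|$,
\begin{equation}\label{alg}
\|h\|_{L^\infty}\le\tau^{-1/4}[h],\qquad [gh]\le C\tau^{-1/4}[g][h].
\end{equation}

\section{Ansatz and the main results}

In the conserved variables $m=(v,u,w)^t$, where $w=\theta+\frac\sigma2u^2$, system \eqref{NS} reads $m_t+\cF(m)_x=0$ with
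\[
\cF(m)=F(m)-K(m)m_x,\qquad
F(m)=\begin{pmatrix}-u\\ p\\ \sigma pu\end{pmatrix},\qquad
K(m)=\frac1v\begin{pmatrix}0&0&0\\0&\mu&0\\0&\sigma(\mu-\nu)u&\nu\end{pmatrix},
\]
and $p=(w-\frac\sigma2u^2)/v$. The wave \eqref{wave} is $\bar m=(\Theta,\bar u,\Theta)^t$, with end states $m_\pm=(\theta_\pm,0,\theta_\pm)^t$. From $\bar u_t=(a\bar u_x/\Theta)_x$ and $\nu\Theta_x/\Theta=\gamma\bar u$ we get $\bar m_t+\cF(\bar m)_x=\bar R_x$, where
\begin{equation}\label{Rbar}
\bar R^v=0,\qquad \Theta\bar R^u=(a-\mu)\bar u_x-\tfrac\sigma2\bar u^2,\qquad
\Theta\bar R^w=\sigma\bar u\big((\nu-\mu)\bar u_x-\tfrac\sigma2\bar u^2\big).
\end{equation}
By \eqref{prof},
\begin{equation}\label{Rbar2}
|\px^j\bar R^u|+\tau^{1/2}|\px^j\bar R^w|\le C_j\delta\tau^{-(j+1)/2}\omega,\qquad j\ge0.
\end{equation}

Let $\lambda_1=-\sqrt{\gamma/\theta_-}$, $\lambda_3=\sqrt{\gamma/\theta_+}$ and $r_i=(-1,\lambda_i,\sigma)^t$, so that $F'(m_-)r_1=\lambda_1r_1$ and $F'(m_+)r_3=\lambda_3r_3$. Write the initial excess mass as
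\[
\int(m-\bar m)(x,0)=\bar\theta_1r_1+\bar\theta_2(m_+-m_-)+\bar\theta_3r_3 .
\]
As in \cite{HXY,LWX}, we translate in $x$ to make $\bar\theta_2=0$, and assign the remaining mass to two diffusion waves:
\[
\tilde m=\bar m+q,\qquad q=q_1+q_3,\qquad
q_i=\frac{\bar\theta_i\,r_i}{\sqrt{4\pi b\tau}}\exp\Big(-\frac{(x-\lambda_i\tau)^2}{4b\tau}\Big).
\]
Here $b>0$ is any fixed number. After our scaling, the choice made in \cite{LWX} is the reciprocal of the original pressure. Since $\partial_tq_i+\lambda_i\px q_i=b\,\px^2q_i$, we have $\tilde m_t+\cF(\tilde m)_x=\tilde R_x$ with
\begin{equation}\label{Rtilde}
\tilde R=\bar R+bq_x+\cF(\tilde m)-\cF(\bar m)-F'(m_-)q_1-F'(m_+)q_3 .
\end{equation}
Let $(\tilde v,\tilde u,\tilde\theta)$ be the state corresponding to $\tilde m$. The perturbation and its anti-derivative are
\[
(\phi,\psi,\zeta)=(v-\tilde v,u-\tilde u,\theta-\tilde\theta),\qquad z=m-\tilde m,\qquad
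Z=(\Phi,\Psi,W)^t=\int_{-\infty}^xz(x',t)\,dx'.
\]
Thus $W/\sigma$ is the anti-derivative of the perturbation of the total energy, and
\begin{equation}\label{zeta}
\phi=\Phi_x,\qquad\psi=\Psi_x,\qquad\zeta=W_x-\sigma\big(\tilde u+\tfrac12\psi\big)\psi .
\end{equation}
The size of the data is measured by
\[
\varepsilon=\|Z(\cdot,0)\|+\|(\phi,\psi,\zeta)(\cdot,0)\|_{H^1},\qquad
\eta=\varepsilon+\delta+|\bar\theta_1|+|\bar\theta_3| .
\]

\begin{Thm}\label{mt}
There is $\eta_0>0$ such that, if $\eta\le\eta_0$, the Cauchy problem for \eqref{NS} has a unique global solution with
\begin{equation}\label{class}
Z\in C([0,\infty);H^2),\qquad \phi_x\in L^2(0,\infty;L^2),\qquad(\psi_x,\zeta_x)\in L^2(0,\infty;H^1).
\end{equation}
It satisfies
\begin{gather}
\|(\phi,\psi,\zeta)\|\le C\eta(1+t)^{-1/4},\qquad \|(\phi,\psi,\zeta)_x\|\le C\eta(1+t)^{-3/4},\label{rate1}\\
\|(v-\bar v,u-\bar u,\theta-\bar\theta)\|_{L^\infty}\le C\eta(1+t)^{-1/2}.\label{rate2}
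\end{gather}
If also $\phi_{xx}(\cdot,0)\in L^2$, then $\phi_{xx}\in L^2(0,\infty;L^2)$, and so $(\phi,\psi,\zeta)\in L^2(0,T;H^2)$ for every $T<\infty$.
\end{Thm}

If the excess mass is zero, then $\tilde m=\bar m$ and $\eta=\varepsilon+\delta$, and the decay is faster.

\begin{Thm}\label{mt0}
If $\int(m-\bar m)(x,0)=0$ and $\eta$ is small enough, the solution of Theorem~\ref{mt} satisfies
\begin{gather*}
\|(\phi,\psi,\zeta)\|\le C\eta(1+t)^{-1/2}\ln^{1/2}(2+t),\qquad
\|(\phi,\psi,\zeta)_x\|\le C\eta(1+t)^{-1}\ln^{1/2}(2+t),\\
\|(v-\bar v,u-\bar u,\theta-\bar\theta)\|_{L^\infty}\le C\eta(1+t)^{-3/4}\ln^{1/2}(2+t).
\end{gather*}
\end{Thm}

\begin{Rem}
The theorems of \cite{LWX} assume $\varepsilon+\|\phi_{xx}(\cdot,0)\|\le\varepsilon_0$ and $\delta\le\delta_0$, and have the constant $C(\varepsilon_0+\delta_0^{1/4})$. The bound $|\bar\theta_1|+|\bar\theta_3|\le C\varepsilon_0$ is also used there, in Section~3.1. We have put the masses into the hypothesis, since \eqref{rate2} at $t=0$ already forces them to be small. In that setting $\eta\le C(\varepsilon_0+\delta_0)$, so the estimates above imply those of \cite{LWX}.
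\end{Rem}

\begin{Rem}\label{reading}
In \cite{LWX} the solution class is written $(\phi,\psi,\zeta)\in L^2(0,+\infty;H^2)$. For the undifferentiated perturbation this must be read locally in time. The proofs, there and here, bound $\int_0^t\|(\phi,\psi,\zeta)\|^2dt'$ by a multiple of $(1+t)^{1/2}$, or of $\ln(2+t)$ for zero mass. Remark~\ref{diverge} shows that the integral over $(0,\infty)$ diverges even for zero mass.
\end{Rem}

\section{Non-zero initial mass}

This section proves Theorem~\ref{mt}. We isolate a linear operator $L$, construct the derivatives that commute with it, and close a single energy inequality.

\subsection{Reformulated system}

We use the classical local theory (see \cite{AKM}, and \cite{HLM} for its use near a contact wave). If $(\phi,\psi,\zeta)\in H^1$ and $v,\theta$ have positive lower bounds at some time, then \eqref{NS} has a unique solution with $(\phi,\psi,\zeta)\in C_tH^1$ and $(\psi,\zeta)\in L^2_tH^2$ on an interval whose length depends only on that norm and those bounds. Define $Z(t)$ from $Z(0)$ by integrating
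\begin{equation}\label{int}
Z_t+\cF(m)-\cF(\tilde m)=-\tilde R
\end{equation}
in time. Then $Z_x=z$, and as long as the solution exists,
\begin{equation}\label{reg}
Z\in C_tH^2,\qquad (\Phi_t,\Psi_x,W_x)\in L^2_tH^2,\qquad(\Psi_t,W_t)\in L^2_tH^1 .
\end{equation}
We write \eqref{int} as
\begin{equation}\label{sys}
Z_t=LZ+N-\tilde R,\qquad
LZ=\begin{pmatrix}\Psi_x\\ \Theta^{-1}(\Phi_x-W_x+\mu\Psi_{xx})\\ -\sigma\Psi_x+\nu(\Theta^{-1}W_x)_x\end{pmatrix}.
\end{equation}
It is essential that the heat conduction term is taken in divergence form. With $\hat m=(\Theta,0,\Theta)^t$ and $e_3=(0,0,1)^t$, we have $LZ=-F'(\hat m)z+K(\hat m)z_x-\nu\Theta^{-2}\Theta_xW_xe_3$. Therefore
\begin{equation}\label{N}
\begin{aligned}
N={}&-\big\{F(m)-F(\tilde m)-F'(\hat m)z\big\}+\big\{K(m)-K(\tilde m)\big\}\tilde m_x\\
&+\nu\Theta^{-2}\Theta_xW_xe_3+\big\{K(m)-K(\hat m)\big\}z_x .
\end{aligned}
\end{equation}
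Note that $N^v=0$. The energy and the dissipation are
\[
\cE=\cE(Z)=\|Z\|^2+\tau\|Z_x\|^2+\tau^2\|Z_{xx}\|^2,\qquad
\cD=\|Z_x\|^2+\tau\|Z_{xx}\|^2+\tau^2\|(\Psi,W)_{xxx}\|^2 .
\]
Our a priori assumption, with a small constant $\chi\ge\eta$, is
\begin{equation}\label{apa}
\cE\le\chi^2\tau^{1/2}\qquad\text{on }[0,T].
\end{equation}
It gives $[z]\le2\chi\tau^{-1/4}$. By \eqref{alg}, $m$ then stays in a small neighbourhood of $m_-$.

\begin{Lem}\label{source}
We have $\cE(\tilde R)\le C\eta^2\tau^{-3/2}$. Under \eqref{apa}, also $[N]\le C\chi\tau^{-1/2}\cD^{1/2}$.
\end{Lem}

\begin{proof}
For $\bar R$ use \eqref{Rbar2} and $\|\omega\|\le C\tau^{-1/4}$. By \eqref{Rtilde} and Taylor's formula, $\tilde R-\bar R$ is a sum of smooth functions of $(\bar m,q)$ multiplied by entries of
\[
q_x,\qquad q\otimes q,\qquad \bar m_x\otimes q,\qquad(\bar m-m_-)\otimes q_1,\qquad(\bar m-m_+)\otimes q_3 .
\]
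The first three have $L^2$ norm $O(\eta\tau^{-3/4})$, and each $x$-derivative gains a factor $\tau^{-1/2}$. The last two and their derivatives are $O(\eta e^{-c\tau})$ in $L^2$, because on either side of $x=\lambda_i\tau/2$ one of the two factors is exponentially small.

Next let $y=(z,\tilde m-\hat m,\tilde m_x,\Theta_x)$, so that $[y]\le C\chi\tau^{-1/4}$. The first column of $K$ vanishes, so \eqref{N} has the form
\begin{equation}\label{GH}
N=G(\Theta,y)\,z+H(\Theta,y)\,(\Psi_{xx},W_{xx})^t,
\end{equation}
where the matrices $G,H$ are smooth and vanish at $y=0$. Thus $|G|\le C|y|$ and $|G_x|\le C(|y_x|+\tau^{-1/2}|y|)$, and likewise for $H$. Hence $[G]+[H]\le C\chi\tau^{-1/4}$. Since $[z]+[(\Psi,W)_{xx}]\le C\cD^{1/2}$, the claim follows from \eqref{alg}.
\end{proof}

\subsection{Commuting derivatives}

Let $\rho_k=1$ for even $k$ and $\rho_k=\Theta$ for odd $k$, and put $M_k=\diag(\rho_k,\rho_{k+1},\rho_k)$. For any vector function $Z$, define $Z_k=(\Phi_k,\Psi_k,W_k)^t$ by
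\[
Z_0=Z,\qquad Z_{k+1}=M_{k+1}^{-1}\px Z_k .
\]
In particular,
\[
Z_1=\Big(\frac{\Phi_x}\Theta,\ \Psi_x,\ \frac{W_x}\Theta\Big)^t,\qquad
Z_2=\Big(\Big(\frac{\Phi_x}\Theta\Big)_x,\ \frac{\Psi_{xx}}\Theta,\ \Big(\frac{W_x}\Theta\Big)_x\Big)^t .
\]
We need the constant matrices
\[
A=\begin{pmatrix}0&-1&0\\-1&0&1\\0&\sigma&0\end{pmatrix},\qquad B=\diag(0,\mu,\nu),\qquad S=\diag(1,1,\sigma^{-1}),
\]
and the scalar products $(X,Y)_k=\int SM_kX\cdot Y$. Integration by parts takes the form
\begin{equation}\label{ibp}
(Z_k,f_j)_k=-(Z_{k-1},f_{j+1})_{k-1}\qquad(k\ge1,\ \ j\equiv k \bmod 2).
\end{equation}
Finally, introduce the quadratic forms
\[
E_k=\tfrac12(Z_k,Z_k)_k,\qquad I_k=\int\rho_{k+1}\big(\tfrac\mu2\Phi_{k+1}^2-\Phi_{k+1}\Psi_k\big).
\]
A prime on such a form denotes its differential with respect to $Z$ at fixed $t$.

\begin{Lem}\label{comm}
For smooth decaying $Z$ and every $k\ge0$,
\begin{align}
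(LZ)_k&=-AZ_{k+1}+BZ_{k+2},\label{hier}\\
E_k'(Z)\,LZ&=-\int\big(\mu\rho_k\Psi_{k+1}^2+\kappa\rho_{k+1}W_{k+1}^2\big),\label{Ek}\\
I_k'(Z)\,LZ&=\int\big(\rho_k\Psi_{k+1}^2+\rho_{k+1}\Phi_{k+1}W_{k+1}-\rho_{k+1}\Phi_{k+1}^2\big).\label{Ik}
\end{align}
\end{Lem}

\begin{proof}
For $k=0$, \eqref{hier} is the definition of $L$. It follows for all $k$ by induction, because
\[
M_kA=AM_{k+1},\qquad M_kB=BM_k,\qquad M_{k+2}=M_k .
\]
As $SA$ is symmetric, $(Z_k,AZ_{k+1})_k=\int Z_k\cdot SA\,\px Z_k=0$. By \eqref{ibp}, $(Z_k,BZ_{k+2})_k=-(Z_{k+1},BZ_{k+1})_{k+1}$. This proves \eqref{Ek}. By \eqref{hier} again,
\[
I_k'(Z)\,LZ=\int\rho_{k+1}\big\{(\mu\Phi_{k+1}-\Psi_k)\Psi_{k+2}-\Phi_{k+1}(\Phi_{k+1}-W_{k+1}+\mu\Psi_{k+2})\big\}.
\]
The terms containing $\mu$ cancel, and $-\int\rho_{k+1}\Psi_k\Psi_{k+2}=\int\rho_k\Psi_{k+1}^2$.
\end{proof}

\subsection{Energy estimates}

Let $\alpha=\frac12\min(\mu,\kappa)$ and $s=1+\beta t$, with $0<\beta\le1$. Define
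\[
Q=(E_0+\alpha I_0)+s(E_1+\alpha I_1)+s^2E_2 ,
\]
and let $\langle Z,f\rangle=Q'(Z)f$ be the associated symmetric bilinear form.

\begin{Lem}\label{lin}
One can fix $\beta$ so that, for all small $\delta$, we have $Q\simeq\cE$, and every solution of $Z_t=LZ+f$ in the class \eqref{reg} satisfies
\begin{equation}\label{lyap}
\frac{dQ}{dt}+c\cD\le\frac12\int\Theta_t\Psi^2+\langle Z,f\rangle .
\end{equation}
Moreover $|\langle Z,f\rangle|\le C\cE(Z)^{1/2}\cE(f)^{1/2}$, and if $f^v=0$, then
\begin{equation}\label{pair}
\Big|\langle Z,f\rangle-\int\big(\Theta\Psi f^u+\sigma^{-1}Wf^w\big)\Big|\le C\tau^{1/2}[f]\,\cD^{1/2}.
\end{equation}
\end{Lem}

\begin{proof}
When $f^u,f^w$ are only in $H^1$, their top-order terms in $\langle Z,f\rangle$ are $H^1\times H^{-1}$ pairings. The time-integrated form of \eqref{lyap} is continuous in the norms \eqref{reg}, so we may assume that $Z$ is smooth.

The choice of $\alpha$ gives $\alpha I_k\ge-\frac12E_k$ and, by \eqref{Ek} and \eqref{Ik}, $(E_k+\alpha I_k)'(Z)\,LZ\le-c\|Z_{k+1}\|^2$. Hence, with constants independent of $\beta$,
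\[
Q\simeq\sum_{k=0}^2s^k\|Z_k\|^2,\qquad
\langle Z,LZ\rangle\le-c\cD_*,\qquad \cD_*=\|Z_1\|^2+s\|Z_2\|^2+s^2\|(\Psi_3,W_3)\|^2 .
\]
Now $dQ/dt$ is the sum of $\langle Z,LZ+f\rangle$ and the terms in which $\partial_t$ falls on $s$ or on $\Theta$. Differentiating $s$ gives $\beta(E_1+\alpha I_1+2sE_2)\le C\beta\cD_*$, and we fix $\beta$ so that this is absorbed. From now on $s\simeq\tau$.

By \eqref{prof}, each component of $Z_k$ is the same component of $\px^kZ$ times a power of $\Theta$, plus multiples $O(\tau^{-(k-j)/2})$ of that component of $\px^jZ$, $1\le j<k$. This triangular relation gives $Q\simeq\cE$ and $\cD_*\simeq\cD$.

Differentiating $\Theta$ in $E_0$ gives $\frac12\int\Theta_t\Psi^2$. The cross term $-\int\Phi_x\Psi$ of $I_0$ does not contain $\Theta$, and the rest of $Q$ involves only $Z_x$ and $Z_{xx}$. Since $|\Theta_t|+\tau^{1/2}|\Theta_{xt}|\le C\delta\tau^{-1}$, that part contributes at most $C\delta(\|Z_x\|^2+\tau\|Z_{xx}\|^2)\le C\delta\cD$. This proves \eqref{lyap}.

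The first bound on $\langle Z,f\rangle$ is the Cauchy-Schwarz inequality. If $f^v=0$, then
\begin{equation}\label{form}
\langle Z,f\rangle=\sum_{k=0}^2s^k(Z_k,f_k)_k-\alpha\sum_{k=0}^1s^k\int\rho_{k+1}\Phi_{k+1}f_k^u
=\sum_{k=0}^2s^k(Z_k,f_k)_k+O\big([f]\cD^{1/2}\big).
\end{equation}
The term $k=0$ is the integral in \eqref{pair}. For $k=1,2$, \eqref{ibp} gives $(Z_k,f_k)_k=-(Z_{k+1},f_{k-1})_{k+1}$, in which $\Phi_{k+1}$ does not occur. These two terms are therefore bounded by $C(\tau^{1/2}\|f\|+\tau\|f_x\|)\cD^{1/2}$.
\end{proof}

\begin{Prop}\label{apriori}
There is $\chi>0$ such that, if $\eta\le\chi$ and \eqref{apa} holds, then on $[0,T]$
\begin{equation}\label{main}
\cE(t)+\int_0^t\cD\,dt'\le C\eta^2\tau^{1/2}.
\end{equation}
\end{Prop}

\begin{proof}
Apply Lemma~\ref{lin} with $f=N-\tilde R$. By Lemma~\ref{source},
\[
\int|\Theta_t|\Psi^2\le C\delta\frac Q\tau,\qquad
|\langle Z,N\rangle|\le C\chi\Big(\frac Q\tau+\cD\Big),\qquad
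|\langle Z,\tilde R\rangle|\le C\eta\tau^{-3/4}Q^{1/2}\le\frac Q{8\tau}+C\eta^2\tau^{-1/2}.
\]
For small $\chi$ it follows that
\[
\frac{dQ}{dt}+c\cD\le\frac{Q}{4\tau}+C\eta^2\tau^{-1/2}.
\]
Multiply by $\tau^{-1/4}$ and integrate. Since $Q(0)\le C\varepsilon^2$ by \eqref{zeta}, we obtain \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt}]
\textbf{Step 1. Existence and decay.} For small $\eta_0$, \eqref{apa} holds strictly at $t=0$, and \eqref{main} improves it. By continuity and the local theory, the solution is global and \eqref{main} holds for all $t$. By \eqref{zeta} and \eqref{alg},
\begin{equation}\label{conv}
[(\phi,\psi,\zeta)]\le C[z]\le C\tau^{-1/2}\cE^{1/2}.
\end{equation}
This gives \eqref{rate1}. With \eqref{alg} and $|q|\le C\eta\tau^{-1/2}$, it also gives \eqref{rate2}. Differentiating \eqref{zeta} twice shows that $\|\phi_x\|^2+\|(\psi_x,\zeta_x)\|_{H^1}^2\le C\cD/\tau$. Summing \eqref{main} over dyadic intervals, we see that $\cD/\tau$ is integrable on $(0,\infty)$. This proves \eqref{class}.

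\textbf{Step 2. Propagation of $\phi_{xx}\in L^2$.} The function $h=\mu v_x/v-u$ satisfies $h_t=p_x$, that is,
\[
h_t+\frac p\mu h=\frac{\theta_x}v-\frac{pu}\mu .
\]
Here $p-1\in C_tH^1$, and the right side is locally in $L^2_tH^1$. If $\phi_{xx}(\cdot,0)\in L^2$, then $h(0)\in H^1$, and solving this linear ODE gives $h\in C_tH^1$. Let $X=(h,u,\theta_x)$. Then $|v_x|+|p_x|\le C|X|$, and Step~1 gives $\|X\|_{L^4}^4\le\|X\|^3\|X_x\|\le C\tau^{-3/4}\|X_x\|$. Since $h_{xt}+\frac p\mu h_x=O(|u_x|+|\theta_{xx}|+|X|^2)$, we get
\[
\frac d{dt}\|h_x\|^2+c\|h_x\|^2\le C\big(\|u_x\|^2+\|\theta_{xx}\|^2+\tau^{-3/2}\big).
\]
The right side is integrable, by \eqref{class} and $\|(\tilde v_{xx},\tilde u_x,\tilde\theta_{xx})\|^2\le C\tau^{-3/2}$. As $|v_{xx}|\le C(|X_x|+|X|^2)$, we conclude that $\phi_{xx}\in L^2(0,\infty;L^2)$.
\end{proof}

\section{Zero initial mass}

We turn to Theorem~\ref{mt0}. Now $\tilde m=\bar m$ and $\tilde R=\bar R$. No new a priori assumption is needed, because \eqref{main} and Lemma~\ref{source} with $\chi=C\eta$ already give
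\begin{equation}\label{known}
\|Z\|_{L^\infty}\le C\eta,\qquad\|z\|_{L^\infty}\le C\eta\tau^{-1/2},\qquad[N]\le C\eta\tau^{-1/2}\cD^{1/2}.
\end{equation}

\subsection{Preliminaries}

The acoustic unknowns are $\Psi$ and $P=W-\Phi$. With $f=N-\bar R$, system \eqref{sys} gives
\begin{equation}\label{ac}
\Theta\Psi_t+P_x=\mu\Psi_{xx}+\Theta f^u,\qquad P_t+\gamma\Psi_x=\nu(W_x/\Theta)_x+f^w .
\end{equation}
Put $\cG=\int\omega(P^2+\Psi^2)$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
\int\big(1+|x|\tau^{-1/2}\big)\,\omega\,(|P|+|\Psi|)\le C\cG^{1/2}.
\end{equation}
The harmless part of $N$ will be bounded by $n=|z|^2+|z_x|^2+\delta\omega(|z_x|+\tau^{-1/2}|z|)$, which satisfies
\begin{equation}\label{n}
\int n\le C\big(\cD+\delta\tau^{-3/4}\cD^{1/2}\big)\le C\big(\cD+\eta^2\tau^{-3/2}\big).
\end{equation}

\begin{Lem}\label{struct}
We have $|N|\le C(\delta\omega|z|+n)$ and $N^w=\Theta^{-1}\bar uP_x+O(n)$.
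\end{Lem}

\begin{proof}
The first bound follows from \eqref{GH}, since now $|y|\le|z|+C\delta\omega$. For the second, take the $w$-components of the four terms of \eqref{N}. Let $\bar p=1-\sigma\bar u^2/(2\Theta)$ be the pressure of the wave. Then $p-\bar p=P_x/\Theta+O(|z|^2+|\bar u||z|)$, so the first term is
\[
-\sigma\big\{(p-1)\psi+(p-\bar p)\bar u\big\}=-\sigma\Theta^{-1}\bar uP_x+O(n).
\]
The second is $-\nu\Theta^{-2}\Theta_x\Phi_x+O(n)$. Its main part and the third term add up to $\nu\Theta^{-2}\Theta_xP_x=\gamma\Theta^{-1}\bar uP_x$. The fourth term is $O(n)$. Finally, $\gamma-\sigma=1$.
\end{proof}

\begin{Lem}\label{mor}
Let $g=\int_{-\infty}^x\omega\,dx'$ and $\cJ=\int g\Theta\Psi P$. Then $|\cJ|\le CQ$ and
\[
c\,\cG\le\frac{d\cJ}{dt}+C\cD+C\eta^2\tau^{-1}.
\]
\end{Lem}

\begin{proof}
The function $g$ is bounded, so $|\cJ|\le CQ$. By \eqref{ac},
\begin{align*}
\frac{d\cJ}{dt}={}&\frac12\int\big(\omega P^2+\gamma(g\Theta)_x\Psi^2\big)\\
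&+\int\Big\{(g\Theta)_t\Psi P-\mu(gP)_x\Psi_x-\nu(g\Theta\Psi)_x\frac{W_x}\Theta+g\Theta(Pf^u+\Psi f^w)\Big\}.
\end{align*}
For small $\delta$ we have $(g\Theta)_x\simeq\omega$, so the first integral is at least $c\,\cG$. Next, $g_t=-x\omega/(2\tau)$, and $|f|\le C(\eta\tau^{-1/2}\omega+n)$ by \eqref{Rbar2}, \eqref{known} and Lemma~\ref{struct}. In view of \eqref{known}, the expression in braces is therefore bounded by
\[
C\eta\tau^{-1/2}\big(1+|x|\tau^{-1/2}\big)\,\omega\,(|P|+|\Psi|)+Cn .
\]
Now use \eqref{CS}, \eqref{n} and Young's inequality.
\end{proof}

\subsection{Energy estimates}

\begin{Prop}\label{apriori0}
Under the assumptions of Theorem~\ref{mt0},
\[
\cE(t)+\int_0^t\cD\,dt'\le C\eta^2\ln(2+t).
\]
\end{Prop}

\begin{proof}
We estimate the right side of \eqref{lyap} again. By \eqref{pair}, \eqref{known}, Lemma~\ref{struct} and one integration by parts,
\[
\frac12\int\Theta_t\Psi^2+\langle Z,N\rangle\le
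C\int\big(|\Theta_t\Psi|+\delta\omega|z|\big)|\Psi|-\frac1\sigma\int\Big(\frac{\bar uW}\Theta\Big)_xP+C\eta\int n+C\eta\cD .
\]
By \eqref{prof} and \eqref{known}, the coefficients of $|\Psi|$ and $P$ here are $O(\eta\tau^{-1/2}\omega)$, so \eqref{CS} applies.

Split $\bar R=r+\bar R^we_3$, where $r=(0,\bar R^u,0)^t$. By \eqref{main} and \eqref{Rbar2},
\[
|\langle Z,\bar R^we_3\rangle|\le C\eta\tau^{1/4}\cdot\delta\tau^{-5/4}\le C\eta^2\tau^{-1}.
\]
In \eqref{form} with $f=r$, we use \eqref{ibp} to move all derivatives onto $f$. This gives $(Z_k,f_k)_k=(-1)^k\int\Theta\Psi f^u_{2k}$, and $s^k|f_{2k}^u|\le C\delta\tau^{-1/2}\omega$ by \eqref{Rbar2}. Hence
\[
|\langle Z,r\rangle|\le C\delta\tau^{-1/2}\cG^{1/2}+C\delta\tau^{-3/4}\cD^{1/2}.
\]
Inserting these bounds and \eqref{n} into \eqref{lyap}, we find for small $\eta$ that
\[
\frac{dQ}{dt}+c\cD\le C\eta\tau^{-1/2}\cG^{1/2}+C\eta^2\tau^{-1}.
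\]
Add $c_1$ times the inequality of Lemma~\ref{mor}, where $c_1>0$ is a small fixed constant. Then $Q-c_1\cJ\simeq\cE$, and Young's inequality yields
\[
\frac d{dt}(Q-c_1\cJ)+c(\cD+\cG)\le C\eta^2\tau^{-1}.
\]
Integration in time finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt0}]
By Proposition~\ref{apriori0} and \eqref{conv}, $[(\phi,\psi,\zeta)]\le C\eta\tau^{-1/2}\ln^{1/2}(2+t)$. This contains the two $L^2$ estimates, and \eqref{alg} gives the $L^\infty$ estimate.
\end{proof}

\begin{Rem}\label{diverge}
This remark justifies Remark~\ref{reading} and is not used in the proofs. We claim that in Theorem~\ref{mt0} with $\delta>0$, one always has $\int_0^\infty\|z\|^2dt=\infty$. By \eqref{zeta}, the same then holds for $(\phi,\psi,\zeta)$.

Suppose that the integral is finite. Then there is a sequence $\ell\to\infty$ along which $\ell\|z(\ell^2)\|\to0$. Put $\theta_*=\theta_\pm$ for $\pm x>0$, and $\lambda=\sqrt{\gamma/\theta_*}$. Choose $\Gamma\in C_c^\infty(1,2)$ with mean zero and $\int_1^2\Gamma(t)t^{-1/2}dt\ne0$, and let $\Gamma_\pm=\Gamma\big((t\pm x/\lambda)/\ell\big)$. The functions $U=\Gamma_-+\Gamma_+$ and $V=(\Gamma_--\Gamma_+)/\lambda$ are Lipschitz and satisfy $V_t+U_x=\theta_*U_t+\gamma V_x=0$. By \eqref{ac}, $Y=\int(\Theta\Psi U+PV)$ obeys
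\[
\frac{dY}{dt}=\int\Big\{\big((\Theta-\theta_*)U\big)_t\Psi-\mu U_x\Psi_x-\nu V_x\frac{W_x}\Theta+\Theta Uf^u+Vf^w\Big\},\qquad f=N-\bar R .
\]
We have $Y(0)=o(\ell^{1/2})$ because $Z(0)\in L^2$. Since $\Gamma$ has mean zero, also $|Y(\ell^2)|\le C\ell^{3/2}\|z(\ell^2)\|+o(1)=o(\ell^{1/2})$.

Now integrate the identity over $(0,\ell^2)$. The viscous terms contribute at most $C\ell^{-1/2}\int_0^{\ell^2}\|z\|\,dt=o(\ell^{1/2})$, and the part of $N$ bounded by $n$ contributes $O(\ln\ell)$. All other terms carry the Gaussian factor $\omega$, so they are exponentially small for $t\ge3\ell$. For $t\le3\ell$, Proposition~\ref{apriori0} bounds their $x$-integrals by $C\tau^{-3/4}\ln^{1/2}(2+t)$, except for the term with $\bar R^u$. By \eqref{Rbar}, that term is
\[
-\int\Theta U\bar R^u=\sigma\,\Gamma(t/\ell)\,\|\bar u(\cdot,0)\|^2\,\tau^{-1/2}+O(\ell^{-1}).
\]
Its time integral is asymptotic to a non-zero multiple of $\ell^{1/2}$, which is a contradiction.
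\end{Rem}

\begin{thebibliography}{99}

\bibitem{AKM} S. N. Antontsev, A. V. Kazhikhov and V. N. Monakhov, \emph{Boundary Value Problems in Mechanics of Nonhomogeneous Fluids}, North-Holland, Amsterdam, 1990.

\bibitem{D} P. Deift, Applications of a commutation formula, \emph{Duke Math. J.} 45 (1978), 267--310.

\bibitem{DHLX1} R.-J. Duan, F. Huang, R. Li and L. Xu, Asymptotic stability of planar entropy wave for 3-d Navier-Stokes equations in Eulerian coordinates, arXiv:2511.15498.

\bibitem{DHLX2} R.-J. Duan, F. Huang, R. Li and L. Xu, Nonlinear stability and optimal decay rate of the planar entropy wave for Landau equation, arXiv:2606.14158.

\bibitem{DP} C. J. van Duyn and L. A. Peletier, A class of similarity solutions of the nonlinear diffusion equation, \emph{Nonlinear Anal.} 1 (1977), 223--233.

\bibitem{G} J. Goodman, Nonlinear asymptotic stability of viscous shock profiles for conservation laws, \emph{Arch. Ration. Mech. Anal.} 95 (1986), 325--344.

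\bibitem{HLM} F. Huang, J. Li and A. Matsumura, Asymptotic stability of combination of viscous contact wave with rarefaction waves for one-dimensional compressible Navier-Stokes system, \emph{Arch. Ration. Mech. Anal.} 197 (2010), 89--116.

\bibitem{HLWX} F. Huang, R. Li, X. Wu and L. Xu, Nonlinear stability of planar contact waves for the 3-D compressible Navier-Stokes equations in the whole space, arXiv:2611.09485.

\bibitem{HMX} F. Huang, A. Matsumura and Z. Xin, Stability of contact discontinuities for the 1-D compressible Navier-Stokes equations, \emph{Arch. Ration. Mech. Anal.} 179 (2006), 55--77.

\bibitem{HXY} F. Huang, Z. Xin and T. Yang, Contact discontinuity with general perturbations for gas motions, \emph{Adv. Math.} 219 (2008), 1246--1297.

\bibitem{K} Ya. I. Kanel', On a model system of equations of one-dimensional gas motion, \emph{Differ. Equ.} 4 (1968), 374--380.

\bibitem{LL} J. Li and Z. Liu, Stability and optimal decay of viscous contact waves under large perturbations, arXiv:2611.11528.

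\bibitem{LWX} L. Liu, S. Wang and L. Xu, Optimal decay rates to the contact wave for 1-D compressible Navier-Stokes equations, arXiv:2310.12747.

\bibitem{L} T.-P. Liu, Nonlinear stability of shock waves for viscous conservation laws, \emph{Mem. Amer. Math. Soc.} 56 (1985), no. 328.

\bibitem{LX} T.-P. Liu and Z. Xin, Pointwise decay to contact discontinuities for systems of viscous conservation laws, \emph{Asian J. Math.} 1 (1997), 34--84.

\bibitem{MN} A. Matsumura and K. Nishihara, On the stability of travelling wave solutions of a one-dimensional model system for compressible viscous gas, \emph{Japan J. Appl. Math.} 2 (1985), 17--25.

\bibitem{XZ} Z. Xin and H. Zeng, Pointwise stability of contact discontinuity for viscous conservation laws with general perturbations, \emph{Comm. Partial Differential Equations} 35 (2010), 1326--1354.

\end{thebibliography}

\end{document}
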